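# The Mackey–Zimmer theorem for arbitrary topological groups, and its pointwise form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jamneshan and Tao proved, without countability hypotheses, that an ergodic homogeneous extension by a compact group is a skew product. Their cocycle is defined only on the measure algebra of the base. We weaken the hypotheses of this theorem and strengthen its conclusion. The compact group may be replaced by any Hausdorff topological group, the action need only be nonsingular, and relative ergodicity suffices. For an ergodic action of a countable group over any complete probability space, the cocycle can be defined at every point of the original space, even when the fibre group is not metrizable. Completeness is unnecessary for abelian groups, free groups, and free actions of amenable groups. Counterexamples in ZFC show that in general neither completeness nor countability can be dropped. This settles a question of Jamneshan and Tao.

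## 1. Introduction

### 1.1 Known results

The theorem of Mackey [Ma] and Zimmer [Z1] concerns measure-preserving actions of a group $\Gamma$. It says that an ergodic extension of $Y$ by a compact homogeneous space $K/L$ is a skew product $Y\rtimes H/M$ with $M\le H\le K$; see [Gla, §3.5]. In its concrete form [JT, Theorem 1.6], the new cocycle is defined on $Y$ and satisfies the cocycle identity at every point. The hypotheses are:

* (a) $\Gamma$ is countable;
* (b) $Y$ is a standard Borel probability space;
* (c) $K$ is metrizable.

Jamneshan and Tao [JT, Theorem 1.7] removed all three, at the cost of obtaining only an abstract cocycle. The case $L=1$ is also due to Ellis [El]. Austin [Au] treated relatively ergodic extensions of standard spaces. The most general result I know is that of Edeko, Jamneshan and Kreidler [EJK], who represent relatively ergodic compact extensions by bundles of homogeneous spaces, without countability hypotheses.

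The results of [El, JT, EJK] concern compact groups and invariant measures, and their cocycles live on a topological model of the base rather than on the given space. Remark 11.1 of [JT] asserts that (a) and (b) can be deleted from the concrete theorem, and leaves open whether (c) can.

### 1.2 Definitions

A *system* $X$ is a probability algebra on which $\Gamma$ acts by Boolean automorphisms. The measure need not be invariant. The system is *ergodic* if only $0$ and $1$ are invariant. We identify elements of the algebra with clopen subsets of its Stone space $\hat X$.

An *extension* $X$ of $Y$ is an equivariant measure-preserving inclusion of the algebra $Y$ in $X$, such that the conditional expectation $\mathbb E\colon L^\infty(X)\to L^\infty(Y)$ commutes with $\Gamma$. The last condition is automatic for invariant measures. We write $\pi\colon\hat X\to\hat Y$ for the dual map. The extension is *relatively ergodic* if every invariant element of $X$ lies in $Y$.

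For a Hausdorff space $W$, let $\operatorname{Cond}_X(W)$ be the set of continuous maps from dense open subsets of $\hat X$ to $W$, modulo agreement on a dense open set. For compact $W$ this is $C(\hat X,W)$, as in [JT]. For Polish $W$ it is the usual space of measurable maps modulo null sets.

A *cocycle* with values in a topological group $G$ is a family $\rho_\gamma\in\operatorname{Cond}_Y(G)$ with $\rho_{\gamma\eta}=(\rho_\gamma\circ\eta)\rho_\eta$. It is *cohomologous* to $(\Phi\circ\gamma)^{-1}\rho_\gamma\Phi$ for each $\Phi\in\operatorname{Cond}_Y(G)$.

A *$G/L$-extension* is an extension with a $G$-valued cocycle $\rho$ and a coordinate $\theta\in\operatorname{Cond}_X(G/L)$ such that
$$\theta\circ\gamma=(\rho_\gamma\circ\pi)\,\theta ,$$
and such that $Y$ and the functions $f\circ\theta$, $f\in C_b(G/L)$, generate $X$.

For compact groups $M\le H$ and an $H$-valued cocycle $\sigma$, the *skew product* $Y\rtimes_\sigma H/M$ is the measure algebra of $\hat Y\times H/M$, with product measure and action $\gamma(y,w)=(\gamma y,\sigma_\gamma(y)w)$.

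A *concrete system* is a probability space $(Y,\Sigma,\mu)$ on which $\Gamma$ acts by bimeasurable bijections preserving null sets. Its measure algebra is a system. Compact spaces are Hausdorff and carry the Baire $\sigma$-algebra. A *strict cocycle* is a family of measurable maps $\tau_\gamma\colon Y\to H$ with
$$\tau_{\gamma\eta}(y)=\tau_\gamma(\eta y)\tau_\eta(y)\quad\text{for every }y\in Y.$$
It defines a *concrete skew product* on $Y\times H/M$.

A *concrete $K$-extension* is a factor map $\pi\colon X\to Y$ of concrete measure-preserving systems, with a strict $K$-valued cocycle $\rho$ and a measurable map $\theta\colon X\to K$. We require that $\pi,\theta$ generate the $\sigma$-algebra and that $\theta(\gamma x)=\rho_\gamma(\pi x)\theta(x)$ everywhere. These are the notions of [JT, Definition 1.5]. As there, isomorphism means isomorphism of measure algebra systems over $Y$.

### 1.3 New results

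**Theorem A.** *Let $\Gamma$ be any group, $G$ any Hausdorff topological group, and $L\le G$ a compact subgroup. Let $(X,\theta,\rho)$ be a $G/L$-extension of $Y$. For $\Phi\in\operatorname{Cond}_Y(G)$ put*
$$\sigma_\gamma=(\Phi\circ\gamma)^{-1}\rho_\gamma\Phi,\qquad \theta'=(\Phi\circ\pi)^{-1}\theta .$$

*(i) If $X$ is ergodic, there are $\Phi$ and a compact subgroup $H\le G$ such that $\sigma$ takes values in $H$, $\theta'$ takes values in $HL/L$, and $(\pi,\theta')$ is an isomorphism*
$$X\cong Y\rtimes_\sigma H/(H\cap L).$$

*(ii) Suppose only that the extension is relatively ergodic. Let $Z$ be the invariant algebra and $r\colon\hat Y\to\hat Z$ the dual map. There are $\Phi$ and compact subgroups $H_z\le G$, for $z$ in a dense open subset of $\hat Z$, with the following properties. The $H_z$-invariant probability measure $m_z$ on $H_zL/L$ is weakly continuous in $z$. On dense open sets,*
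$$\sigma_\gamma(y)\in H_{r(y)},\qquad \theta'(x)\in H_{r\pi(x)}L/L,\qquad \mathbb E(f\circ\theta')(y)=\int f\,dm_{r(y)}\quad(f\in C_b(G/L)).$$
*Finally, $Y$ and $\theta'$ generate $X$. Thus $X$ is a skew product with fibres $H_z/(H_z\cap L)$.*

The main theorem of [JT] is the case of (i) in which $G$ is compact and the measure is invariant. Compactness of $L$ cannot be omitted. A hyperbolic automorphism of $\mathbb T^2=(\mathbb T^2\rtimes\mathbb Z)/\mathbb Z$ is a $G/L$-extension of a point, but it is mixing.

The next theorem returns from the Stone space to the given space.

**Theorem B.** *In Theorem A(i), let $Y$ be a concrete system, not necessarily standard. Assume one of the following:*

1. *$\Gamma$ is countable and $(Y,\Sigma,\mu)$ is complete;*
2. *$\Gamma$ is countable and abelian, or is countable and amenable and acts freely on $Y$ in the sense of §3.2;*
3. *$\Gamma$ is a free group.*

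*Then $\sigma$ is represented by a strict $H$-valued cocycle on $Y$ itself, and $X$ is isomorphic to the corresponding concrete skew product. No metrizability of $H$ is needed.*

**Theorem C.** *In each of the following situations there is an ergodic concrete $K$-extension of a standard Borel measure-preserving system $Y$ that is not isomorphic to any concrete group skew product $Y\rtimes_\tau H'$, for any compact group $H'$.*

1. *$\Gamma=\mathrm{SL}_3(\mathbb Z)*\mathbb Z$ acts essentially freely, and $K=\mathbb T^{\mathfrak c}$.*
2. *$\Gamma$ is a two-generator solvable group acting through the dyadic odometer, and $K$ is a product of finite groups.*
3. *$\Gamma$ is an uncountable abelian group and $K=\mathbb Z/4$. This example persists when $Y$ is completed.*

In (1) and (3) the group $K$ is abelian, so the homogeneous form of the concrete theorem fails too.

**Corollary D.** *A subset of the hypotheses (a), (b), (c) suffices for the concrete Mackey–Zimmer theorem if and only if it contains (a) and (c). Over complete probability spaces, with (b) read as "the completion of a standard Borel space", it suffices if and only if it contains (a).*

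This answers the question in [JT, Remark 11.1]. It also corrects the assertion there that (a) can be deleted. The conjugated cocycle in that argument lies in $H$ only off a null set depending on $\gamma$. The abstract theorem of [JT] is unaffected.

### 1.4 Sources of the methods

The proof of Theorem A combines the idea of Zimmer's cocycle reduction lemma [Z2] with two tools used by Ellis [El]: continuous disintegration over the Stone space, and Gleason's theorem. For standard spaces and Polish groups, reduction of tight cocycles to compact subgroups is classical; see [AW]. What is new in Theorem A is that noncompact groups and nonsingular actions are allowed with no countability or local compactness assumptions. I do not address openness of the group bundles, which [EJK] obtains in its setting.

Theorem B(1) uses the standard passage from lower densities to liftings; see [IT, Mo] for earlier work on equivariant liftings. Theorem C(1) combines Popa's quotients of Bernoulli shifts [Po] with an argument of Specker [Sp]. Theorem C(2) is in the spirit of the nonexistence of translation-invariant Borel liftings, due to Johnson and Talagrand; see [Fr, §345].

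## 2. Proof of Theorem A

### 2.1 Preliminaries

We use the following standard facts about the Stone space of a probability algebra [Fr, Gle].

* **(S1)** $\hat X$ is extremally disconnected and carries a Radon measure extending the given measure. A Borel set is null if and only if it is nowhere dense, and $L^\infty(X)=C(\hat X)$.
* **(S2)** A continuous map from a dense open subset of $\hat X$ to a compact space extends uniquely to $\hat X$.
* **(S3)** (Gleason) A continuous surjection from a compact space onto an extremally disconnected compact space has a continuous section.

By (S1), every conull Borel set contains a dense open set. Also, the preimage of a dense open set under a factor map is dense and open.

**Lemma 2.1.** *Let $S$ be compact and extremally disconnected, $E$ Hausdorff, and $p\colon E\to S$ continuous. Suppose that for every nonempty open $O\subset S$ there is a compact $C\subset E$ such that $p(C)\cap O$ has nonempty interior. Then $p$ has a continuous section over a dense open set.*

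*Proof.* By (S3), every nonempty open set contains a nonempty clopen set over which there is a section. Take a maximal disjoint family of such clopen sets and combine the sections. ∎

Put $W=G/L$. This space is Hausdorff and completely regular. The quotient map $G\to W$ is open, and preimages of compact sets are compact. Hence, for compact $C,C'\subset W$,
$$\{g\in G: gC'\cap C\ne\emptyset\}\ \text{ is contained in a compact subset of }G. \tag{2.1}$$

Let $P$ be the space of Radon probability measures on $W$, with the topology of convergence against $C_b(W)$. It is Hausdorff and completely regular.

**Lemma 2.2.** *The action $G\times P\to P$ is continuous, and the $L$-invariant functions in $C_b(P)$ separate the $L$-orbits.*

*Proof.* Fix $f\in C_b(W)$, $g_0\in G$, $\nu_0\in P$ and $\varepsilon>0$. Choose a compact $C$ with $\nu_0(C)>1-\varepsilon$. There are a neighbourhood $N$ of $g_0$ and an open $O\supset C$ such that $|f(gw)-f(g_0w)|<\varepsilon$ on $N\times O$.

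Testing against a continuous $[0,1]$-valued function equal to $1$ on $C$ and to $0$ off $O$ shows that $\nu(O)>1-\varepsilon$ for $\nu$ near $\nu_0$. For these $\nu$ and $g\in N$,
$$\Big|\int f(gw)\,d\nu-\int f(g_0w)\,d\nu\Big|\le\varepsilon+2\varepsilon\|f\|_\infty .$$
The second integral is continuous in $\nu$, which proves the first claim.

Distinct $L$-orbits are disjoint compact sets, so some function in $C_b(P)$ is $0$ on one and $1$ on the other. Average it over $L$. ∎

Call a family $(\nu_s)$ in $P$, indexed by a topological space, *locally concentrated* if for every compact set of indices there is a compact $C\subset W$ with $\nu_s(C)>\frac12$ for all those indices.

### 2.2 The proof

We prove (ii) and then specialize. Put $q=r\circ\pi$.

**Step 1: conditional laws.** For $y\in\hat Y$ define a Radon probability measure $\mu_y$ on $\hat X$ by
$$\int F\,d\mu_y=(\mathbb EF)(y),\qquad F\in C(\hat X).$$
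It is carried by $\pi^{-1}(y)$. Since $\mathbb E$ commutes with $\Gamma$, we have $\gamma_*\mu_y=\mu_{\gamma y}$.

We may assume that the domain $U$ of $\theta$ is an increasing union of a sequence of clopen sets $U_n$. The continuous functions $y\mapsto\mu_y(U_n)$ increase to $1$ almost everywhere, hence on a dense open set $V$. For $y\in V$ put $\nu_y=\theta_*\mu_y\in P$.

If $f\in C_b(W)$ and $F\in C(\hat X)$ extends $f\circ\theta$, then $\int f\,d\nu_y=\mathbb EF(y)$. So $y\mapsto\nu_y$ is continuous on $V$. It is locally concentrated, because the increasing open sets $\{y:\mu_y(U_n)>\frac12\}$ cover $V$ and each $\theta(U_n)$ is compact.

By continuity, $\theta(\gamma x)=\rho_\gamma(\pi x)\theta(x)$ wherever both sides are defined. Hence
$$\nu_{\gamma y}=\rho_\gamma(y)\nu_y\qquad(y\in V\cap\gamma^{-1}V\cap\operatorname{dom}\rho_\gamma). \tag{2.2}$$

**Step 2: an invariant.** Let $D=U\cap\pi^{-1}V$. For $x\in D$ choose $g$ with $gL=\theta(x)$, and let $\kappa(x)$ be the $L$-orbit of $g^{-1}\nu_{\pi x}$. This does not depend on $g$. By (2.2), for each $\gamma$ we have $\kappa\circ\gamma=\kappa$ on a dense open set.

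Let $F\in C_b(P)$ be $L$-invariant. The continuous function $(g,\nu)\mapsto F(g^{-1}\nu)$ descends to a continuous function on $W\times P$, since $G\to W$ is open. Thus $F\circ\kappa$ is continuous on $D$ and defines an invariant element of $L^\infty(X)$. It therefore equals $F'\circ q$ on all of $D$, for some $F'\in C(\hat Z)$. The set $D$ does not depend on $F$, so Lemma 2.2 gives
$$x,x'\in D,\quad q(x)=q(x')\quad\Longrightarrow\quad\kappa(x)=\kappa(x'). \tag{2.3}$$

**Step 3: the groups.** Apply Lemma 2.1 to the map
$$\{(x,g)\in D\times G: gL=\theta(x)\}\to\hat Z,\qquad (x,g)\mapsto q(x).$$
To check its hypothesis, let $O\subset\hat Z$ be nonempty and open, and choose a nonempty clopen $D_0\subset D\cap q^{-1}O$. The pairs with $x\in D_0$ form a compact set. Its image $q(D_0)$ is compact and has positive measure, so it has nonempty interior.

We obtain a continuous section $z\mapsto(x_z,g_z)$ on a dense open set $Z_0$. Put
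$$m_z=g_z^{-1}\nu_{\pi x_z},\qquad H_z=\{h\in G:hm_z=m_z\}.$$
The family $(m_z)$ is continuous and locally concentrated. The group $H_z$ is closed. If $C$ is compact and $m_z(C)>\frac12$, then $hC$ meets $C$ for all $h\in H_z$. So $H_z$ is compact by (2.1).

By (2.3), for every $x\in D\cap q^{-1}Z_0$ there is $g\in G$ with
$$gL=\theta(x)\quad\text{and}\quad\nu_{\pi x}=g\,m_{q(x)}. \tag{2.4}$$

**Step 4: the change of coordinates.** Let $V'=V\cap r^{-1}Z_0$ and
$$E=\{(y,g)\in V'\times G:\nu_y=g\,m_{r(y)}\}.$$
This set is closed in $V'\times G$. It projects onto $V'$ by (2.4), since every fibre over $V$ meets $U$. Its part over a compact subset of $V'$ is compact, by (2.1) and local concentration of both families. Lemma 2.1 gives a continuous $\Phi$ on a dense open $V''\subset V'$ with
$$\nu_y=\Phi(y)\,m_{r(y)}. \tag{2.5}$$

Define $\sigma$ and $\theta'$ using this $\Phi$. By (2.2) and (2.5), $\sigma_\gamma(y)$ fixes $m_{r(y)}$, so it lies in $H_{r(y)}$.

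Let $y\in V''$, $z=r(y)$ and $x\in U\cap\pi^{-1}(y)$. With $g$ as in (2.4), equation (2.5) gives $\Phi(y)^{-1}g\in H_z$. Hence $\theta'(x)\in H_zL/L$. Also
$$\theta'_*\mu_y=\Phi(y)^{-1}\nu_y=m_z .$$
Thus $m_z$ is carried by $H_zL/L$, and it is the unique $H_z$-invariant probability measure there. The set $r(V'')$ contains a conull $\sigma$-compact set, hence a dense open set, and we shrink $Z_0$ to that set.

**Step 5: generation.** There are clopen sets of measure arbitrarily close to $1$ on which $\Phi\circ\pi$ and $\theta'$ are defined. On such a set they take values in compact sets. On the product of these compact sets, for $f\in C_b(W)$, the function $f(gw)$ is a uniform limit of finite sums $\sum a_i(g)b_i(w)$ with $a_i\in C_b(G)$ and $b_i\in C_b(W)$.

So $f\circ\theta$ is a limit in measure of functions measurable with respect to $Y$ and $\theta'$. Hence $Y$ and $\theta'$ generate $X$, which proves (ii).

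If $X$ is ergodic, $\hat Z$ is a point and there is a single group $H$. By (S2), $\sigma_\gamma$ and $\theta'$ extend to continuous maps into $H$ and $HL/L\cong H/(H\cap L)$. The map $(\pi,\theta')$ is equivariant, and it sends the measure of $X$ to the product measure by Step 4. The induced embedding of measure algebras is onto by Step 5. This proves (i). ∎

## 3. Proof of Theorem B

Throughout this section, $Y$ is a concrete system with measure algebra $\mathfrak A$.

### 3.1 Representatives

Let $W$ be compact. A measurable map $\tilde f\colon Y\to W$ *represents* $f\in C(\hat Y,W)$ if $u\circ\tilde f$ and $u\circ f$ define the same element of $L^\infty(Y)=C(\hat Y)$ for every $u\in C(W)$. This relation is preserved by continuous maps of the target and by precomposition with elements of $\Gamma$. We use two further facts.

* **(R1)** If $W$ is closed in a product of compact spaces, a map $Y\to W$ represents $f$ as soon as each of its coordinates represents the corresponding coordinate of $f$. This follows from the Stone–Weierstrass theorem.
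* **(R2)** If $W$ is metrizable, representatives exist and are unique almost everywhere [JT2, Proposition 3.2].

In particular, products of representatives represent products. Call an $H$-valued cocycle *realizable* if it is represented by a strict $H$-valued cocycle.

If $\Gamma$ is countable and $H$ is compact and metrizable, every cocycle is realizable. Indeed, choose representatives. By (R2), the cocycle identity holds off an invariant null set, and we redefine the cocycle to be $1$ on that set.

The next lemma needs neither metrizability nor completeness. Its proof follows the familiar induction showing that compact groups are Dugundji spaces. See [JT2, §5] for related realization results.

**Lemma 3.1.** *If $H$ is a compact group, every $f\in C(\hat Y,H)$ has a representative. Consequently, a cocycle cohomologous in $H$ to a realizable cocycle is realizable.*

*Proof.* Consider pairs $(N,f_N)$, where $N$ is a closed normal subgroup and $f_N\colon Y\to H/N$ represents $f$ modulo $N$. Declare $(N',f_{N'})\ge(N,f_N)$ if $N'\subset N$ and $f_{N'}$ projects to $f_N$ at every point. Chains have upper bounds, by (R1) and the identity $H/\bigcap N_i=\varprojlim H/N_i$. Let $(N,f_N)$ be maximal.

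Suppose $N\neq1$. By the Peter–Weyl theorem, there is a closed normal subgroup $N_1\not\supset N$ with $H/N_1$ metrizable. Let $f_1$ represent $f$ modulo $N_1$. By (R2), the images of $f_N$ and $f_1$ in $H/NN_1$ agree off a measurable null set. Using a Borel section of $H/N_1\to H/NN_1$, modify $f_1$ on that set so that they agree everywhere.

Then $(f_N,f_1)$ takes values in the fibre product
$$H/N\times_{H/NN_1}H/N_1=H/(N\cap N_1).$$
By (R1), this contradicts maximality. So $N=1$.

For the last assertion, conjugate a strict cocycle by a representative of the transfer function. ∎

**Lemma 3.2.** *Let $M\le H\le K$ be compact groups, and let $m$ be the Haar measure of $H/M\subset K/M$. Suppose a strict $K$-valued cocycle $\tau$ represents an $H$-valued cocycle $\sigma$. Then $(Y\times K/M,\mu\times m)$, with action $\gamma(y,w)=(\gamma y,\tau_\gamma(y)w)$, is a concrete system with measure algebra $Y\rtimes_\sigma H/M$. It is measure-preserving if $Y$ is.*

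*Proof.* Let $u\in L^\infty(Y)$ and $v\in C(K/M)$. The continuous function $k\mapsto\int v(kw)\,dm(w)$ is constant on $H$. So $\int v(\tau_\gamma(y)w)\,dm(w)=\int v\,dm$ for almost every $y$. It follows that $\gamma_*(\mu\times m)=\gamma_*\mu\times m$.

The functions $u\otimes v$ generate both measure algebras and have the same integrals in both. This identifies the two algebras. Approximating $v(kw)$ uniformly by sums $\sum a_i(k)b_i(w)$ shows that the two versions of $(u\otimes v)\circ\gamma$ correspond under this identification. ∎

By Lemma 3.2 with $K=H$, it suffices to prove that, under the hypotheses of Theorem B, every cocycle $\sigma$ with values in a compact group $H$ is realizable.

**Proof of B(3).** Choose representatives for $\sigma$ on a free basis of $\Gamma$, by Lemma 3.1. They extend uniquely to a strict cocycle, and this cocycle represents $\sigma$. ∎

### 3.2 Free and fixed parts

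For $\gamma\in\Gamma$, let $e_\gamma$ be the supremum of all $a\in\mathfrak A$ with $a\wedge\gamma a=0$. It is the supremum of countably many such elements $a_{\gamma,n}$.

If $b\le\neg e_\gamma$, then each of $b\setminus\gamma b$ and $b\setminus\gamma^{-1}b$ is disjoint from its $\gamma$-translate. Both are therefore $0$, and $\gamma b=b$. Thus
$$\gamma\text{ fixes every point of the clopen set }\neg e_\gamma\subset\hat Y. \tag{3.1}$$

The action is *free* if $e_\gamma=1$ for all $\gamma\ne1$. On a standard Borel space this is the usual essential freeness.

### 3.3 Proof of B(1)

Since $\mu$ is complete, the von Neumann–Maharam lifting theorem [Fr, 341K] gives a Boolean homomorphism $\lambda\colon\mathfrak A\to\Sigma$ such that $\lambda(a)$ has class $a$. Put
$$\delta(a)=\bigcap_{\gamma\in\Gamma}\gamma^{-1}\lambda(\gamma a).$$
As $\Gamma$ is countable, $\delta(a)$ has class $a$. Moreover,
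$$\delta(0)=\emptyset,\quad\delta(1)=Y,\quad\delta(a\wedge b)=\delta(a)\cap\delta(b),\quad\delta(\gamma a)=\gamma\delta(a).$$
For $y\in Y$, let $F_y\subset\hat Y$ be the intersection of the clopen sets $a$ with $y\in\delta(a)$. It is nonempty by compactness, and $F_{\gamma y}=\gamma F_y$.

Choose an invariant conull set $Y_0$ contained in $\delta(\neg e_\gamma)\cup\bigcup_n\delta(a_{\gamma,n})$ for every $\gamma$. Suppose that $y\in Y_0$ and $\gamma y=y$. The set $\delta(a_{\gamma,n})$ is disjoint from its $\gamma$-translate, so it does not contain $y$. Hence $y\in\delta(\neg e_\gamma)$, and $\gamma$ fixes $F_y$ pointwise by (3.1).

Now choose one point $y$ in each orbit in $Y_0$, choose $s(y)\in F_y$, and set $s(\gamma y)=\gamma s(y)$. By the preceding paragraph, this defines an equivariant map $s\colon Y_0\to\hat Y$ with $s(y)\in F_y$ for all $y\in Y_0$. We have
$$\delta(a)\cap Y_0\subset s^{-1}(a)\subset Y\setminus\delta(\neg a).$$
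By completeness, $s^{-1}(a)$ is measurable and has class $a$. By uniform approximation, $u\circ s$ represents $u$ for every $u\in C(\hat Y)$.

Put $\tau_\gamma=\sigma_\gamma\circ s$ on $Y_0$ and $\tau_\gamma=1$ elsewhere. The cocycle identity for $\sigma$ holds everywhere on $\hat Y$, so $\tau$ is a strict cocycle representing $\sigma$. ∎

### 3.4 Proof of B(2)

The system $Y$ is ergodic, being a factor of $X$. Let $\Lambda$ be the kernel of the action on $\mathfrak A$. In both cases of B(2), $\Gamma$ is amenable, $\Lambda$ is central, and $e_\gamma=1$ for $\gamma\notin\Lambda$. For abelian $\Gamma$, this is because $e_\gamma$ is invariant, and $e_\gamma=0$ implies $\gamma\in\Lambda$ by (3.1). We use only these properties.

Every measurable set agrees almost everywhere with its $\Lambda$-saturation. We may therefore replace $Y$ by $Y/\Lambda$ with the quotient $\sigma$-algebra, and assume that $\Lambda$ fixes every point.

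If $\Gamma/\Lambda$ is finite, then $\mathfrak A$ is finite by ergodicity. The map sending a point to its atom is then equivariant on an invariant conull set, and we finish as in §3.3. Assume from now on that $\Gamma/\Lambda$ is infinite.

*Normalizing on $\Lambda$.* For $\ell\in\Lambda$ and $p\in\hat Y$, centrality gives
$$\sigma_\ell(\gamma p)\,\sigma_\gamma(p)=\sigma_\gamma(p)\,\sigma_\ell(p). \tag{3.2}$$
The homomorphism $(\sigma_\ell(p))_\ell\in H^\Lambda$ depends continuously on $p$. By (3.2), its image in the compact Hausdorff quotient of $H^\Lambda$ by conjugation is an invariant function of $p$. By ergodicity, this image is constant.

Fix a homomorphism $\varphi\colon\Lambda\to H$ in this conjugacy class. By (S3), there is $\Psi\in C(\hat Y,H)$ with $\sigma_\ell=\Psi\varphi(\ell)\Psi^{-1}$ for all $\ell$. By Lemma 3.1, we may pass to the cohomologous cocycle and assume that $\sigma_\ell=\varphi(\ell)$. Then (3.2) shows that $\sigma$ takes values in the centralizer $C$ of $\varphi(\Lambda)$. The group $C$ is compact and contains $\varphi(\Lambda)$ in its centre.

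*Reducing to one transformation.* Choose measurable sets representing the $a_{\gamma,n}$ with $\gamma\notin\Lambda$. The indicators of all their translates define an equivariant measurable map from $Y$ to a standard Borel $\Gamma/\Lambda$-space. That action is nonsingular and essentially free for the image measure.

By Connes, Feldman and Weiss [CFW], the orbits of a nonsingular action of a countable amenable group on a standard probability space are, on an invariant conull Borel set, the orbits of one Borel automorphism. Pulling back, we get an invariant conull set $Y_0$ on which $\Gamma/\Lambda$ acts freely, and a measurable $j\colon Y_0\to\Gamma$ such that $Ty=j(y)y$ is a bimeasurable bijection with the same orbits as $\Gamma$.

Let $j_n(y)$, $n\in\mathbb Z$, be the cocycle over $T$ generated by $j$, so that $T^ny=j_n(y)y$. For $\gamma\in\Gamma$ and $y\in Y_0$, there are unique $n=n(\gamma,y)\in\mathbb Z$ and $\ell=\ell(\gamma,y)\in\Lambda$ with
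$$\gamma=\ell\,j_n(y).$$
Both are measurable in $y$. By uniqueness and centrality, both satisfy the cocycle identity everywhere.

*The strict cocycle.* By Lemma 3.1, choose representatives $\tilde\sigma_\gamma\colon Y\to C$. Let $f(y)=\tilde\sigma_{j(y)}(y)$, and let $f_n$ be the cocycle over $T$ generated by $f$. Put
$$\tau_\gamma(y)=\varphi(\ell(\gamma,y))\,f_{n(\gamma,y)}(y)$$
on $Y_0$, and $\tau_\gamma=1$ elsewhere. This is a strict cocycle because $\varphi(\Lambda)$ is central in $C$.

Fix $\gamma$, and partition $Y_0$ into countably many sets on which $n$, $\ell$ and the $j(T^iy)$ with $|i|\le|n|$ are constant. On each piece, $\tau_\gamma$ is a fixed product of $\varphi(\ell)$ and maps $(\tilde\sigma_\eta\circ\eta')^{\pm1}$. The same product formed with $\sigma$ equals $\sigma_\gamma$, by the cocycle identity. So $\tau_\gamma$ represents $\sigma_\gamma$. ∎

## 4. Proof of Theorem C

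### 4.1 From cocycles to extensions

**Lemma 4.1.** *Let $\Gamma$ be countable and $Y$ an ergodic concrete measure-preserving system. Let $H_1$ be a closed subgroup of a product $K$ of compact metrizable groups. Suppose some $H_1$-valued cocycle $\sigma$ is not realizable. Then some ergodic concrete $K$-extension of $Y$ is not isomorphic to any concrete group skew product over $Y$.*

*Proof.* Let $\Gamma$ act on $\hat Y\times H_1$ through $\sigma$. The invariant Radon probability measures projecting to $\mu$ form a compact convex set, which contains $\mu\times\mathrm{Haar}$. As in [JT, §9], an extreme point is ergodic. Indeed, conditioning on an invariant set gives an invariant measure whose projection is absolutely continuous with respect to $\mu$, and hence equals $\mu$.

Apply Theorem A(i) to this ergodic extension. After passing to a cohomologous cocycle, $\sigma$ takes values in a closed subgroup $H\le H_1$, and $X=Y\rtimes_\sigma H$ is ergodic. By Lemma 3.1, $\sigma$ is still not realizable in $H_1$, and so not in $H$.

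Each coordinate of $\sigma$ in the product $K$ is realizable, by §3.1. So a strict $K$-valued cocycle represents $\sigma$. By Lemma 3.2, $X$ is the measure algebra of an ergodic concrete $K$-extension of $Y$.

Suppose that $X\cong Y\rtimes_\tau H'$ with $\tau$ strict. Let $\theta_0$ and $\theta_1$ be the coordinates on $X$ with values in $H$ and $H'$. They make $X$ an $(H\times H')$-extension with cocycle $(\sigma,\tau)$. Theorem A(i) gives a compact $J\le H\times H'$ and a transfer function $(\Phi_0,\Phi_1)$ such that
$$\big((\Phi_0\circ\pi)^{-1}\theta_0,\ (\Phi_1\circ\pi)^{-1}\theta_1\big)$$
identifies $X$ with a skew product $Y\rtimes J$.

The second component is Haar distributed on $H'$, so the projection $J\to H'$ is onto. This component also generates $X$ together with $Y$, so the projection is injective. Otherwise, a nonzero continuous function on $J$ with mean zero on every coset of the kernel would be orthogonal to all of $L^2(X)$.

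Thus $J=\{(\alpha(h),h):h\in H'\}$ for a continuous homomorphism $\alpha\colon H'\to H$. The conjugated cocycle takes values in $J$, so $\sigma$ is cohomologous in $H$ to the strict cocycle $\alpha\circ\tau$. This contradicts Lemma 3.1. ∎

### 4.2 Proof of C(1)

Write $\mathbb T=\mathbb R/\mathbb Z$, $\Lambda=\mathrm{SL}_3(\mathbb Z)$ and $\Gamma=\Lambda*\langle t\rangle$. Let $\Gamma$ act by shifts on $\Omega=\mathbb T^\Gamma$ with Haar measure, and let $B$ be the quotient of $\Omega$ by the constant functions. Let $S$ be a circle on which $t$ acts by an irrational rotation and $\Lambda$ acts trivially. Put $Y=S\times B$, with its Borel $\sigma$-algebra.

The action on $Y$ is ergodic, since $\Lambda$ is ergodic on $B$ and $t$ is ergodic on $S$. It is essentially free: if $\gamma\ne1$ fixes the class of $\omega$, then $\omega(\gamma^{-1}g)-\omega(g)$ does not depend on $g$, which is a null event.

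*A degree for cocycles.* Popa and Sasyk [PS, Corollary 4.3] proved that every measurable $\mathbb T$-valued cocycle of a Bernoulli action of $\mathrm{SL}_3(\mathbb Z)$ is a coboundary. The action of $\Lambda$ on $\Omega$ is Bernoulli. So for every Borel cocycle $d\colon\Lambda\times B\to\mathbb T$, there is a measurable $v\colon\Omega\to\mathbb T$, unique up to a constant, with
$$d_\lambda([\omega])=v(\lambda\omega)-v(\omega)\quad\text{a.e.}$$

For $z\in\mathbb T$, the function $v(\omega+z)-v(\omega)$ is $\Lambda$-invariant, hence almost everywhere a constant $\chi(z)$. The map $\chi$ is a homomorphism. It is continuous, because translation is continuous in measure. So $\chi(z)=\deg(d)\,z$ for an integer $\deg(d)$.

The degree is additive and depends only on the almost-everywhere class of $d$. The cocycle
$$c_\lambda([\omega])=\omega(\lambda^{-1})-\omega(1)$$
has degree $1$, as one sees by taking $v(\omega)=\omega(1)$.

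*The cocycle.* Let $A=L^0(S;\mathbb Z)$, regarded as a discrete abelian group. It has cardinality $\mathfrak c$. Put
$$H_1=\operatorname{Hom}(A,\mathbb T)\le K=\mathbb T^A .$$
Since $\Gamma$ is a free product, each $a\in A$ determines a $\mathbb T$-valued cocycle $c^a$ on $Y$, modulo null sets, by
$$c^a_\lambda(s,b)=a(s)\,c_\lambda(b)\quad(\lambda\in\Lambda),\qquad c^a_t=0 .$$
We have $c^{a+a'}=c^a+c^{a'}$, and by continuity this holds everywhere on $\hat Y$. So $\sigma=(c^a)_{a\in A}$ is an $H_1$-valued cocycle.

Suppose a strict $H_1$-valued cocycle $\tau$ represents $\sigma$. For every $s\in S$ and $a\in A$, the map $(\lambda,b)\mapsto\tau_\lambda(s,b)(a)$ is a Borel cocycle of $\Lambda$ on $B$. Let $h_s(a)$ be its degree. Then $h_s\colon A\to\mathbb Z$ is a homomorphism for every $s$. Fubini's theorem, applied to the single element $a=1$, gives an $s$ with $h_s(1)=1$.

*No such homomorphism exists.* Let $h\colon A\to\mathbb Z$ satisfy $h(1)=1$. By repeated bisection, choose sets $S=E_0\supset E_1\supset\cdots$ of measure $2^{-n}$ with $r_n=h(1_{E_n})\ne0$. Put $N_0=1$ and $N_{n+1}=2|r_n|N_n$. For $x\in\{0,1\}^{\mathbb N}$, the sum
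$$a_x=\sum_{n\ge0} x_nN_n1_{E_n}$$
is almost everywhere finite, so it belongs to $A$. If $x$ and $x'$ first differ at $n$, then
$$h(a_x)-h(a_{x'})\equiv\pm N_nr_n\not\equiv0\pmod{N_{n+1}}.$$
Thus $x\mapsto h(a_x)$ injects $\{0,1\}^{\mathbb N}$ into $\mathbb Z$, which is impossible.

So $\sigma$ is not realizable, and Lemma 4.1 proves C(1). ∎

### 4.3 Proof of C(2)

Let $Y$ be the $2$-adic integers, with Haar measure $\mu$, the Borel $\sigma$-algebra, and $Ty=y+1$. Let $\mathfrak A$ be its measure algebra. Writing $b=t^{-1}at$, put
$$\tilde\Gamma=\langle a,t\mid a^2=1,\ ab=ba\rangle,\qquad\Gamma=\tilde\Gamma/[N,[N,N]],$$
where $N$ is the normal closure of $a$. The group $\Gamma$ is nilpotent-by-cyclic, hence solvable. Let $t$ act on $Y$ as $T$, and let $a$ act trivially.

*The compact group.* Let $V\le\mathbb F_2^{\mathfrak A}$ be the compact group of finitely additive functions $\mathfrak A\to\mathbb F_2$. Let $\mathcal E$ be the set of pairs $(A,B)\in\mathfrak A^2$ with $A\wedge T^jB=0$ for $j=-1,0,1$. Define a continuous bilinear map $\beta\colon V\times V\to\mathbb F_2^{\mathcal E}$ by
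$$\beta(v,v')(A,B)=v(A)v'(B).$$
Let $H_1=V\times\mathbb F_2^{\mathcal E}$, with product
$$(v,w)(v',w')=(v+v',\,w+w'+\beta(v,v')).$$

This group is nilpotent of class at most two. It is profinite, so it embeds in a product $K$ of finite groups. An element $(v,w)$ has square $1$ exactly when $\beta(v,v)=0$. Two elements $(v,w)$ and $(v',w')$ commute exactly when $\beta(v,v')=\beta(v',v)$.

*The cocycle.* For $p\in\hat Y$, define $\delta_p\in V$ by $\delta_p(A)=1_A(p)$. On $\hat Y\times H_1$ put
$$t(p,h)=(Tp,h),\qquad a(p,h)=(p,(\delta_p,0)h).$$
Then $b(p,h)=(p,(\delta_{Tp},0)h)$. By the definition of $\mathcal E$,
$$\beta(\delta_p,\delta_p)=\beta(\delta_p,\delta_{Tp})=\beta(\delta_{Tp},\delta_p)=0 .$$
So the relations of $\tilde\Gamma$ hold. The subgroup $N$ acts through $C(\hat Y,H_1)$, which has class at most two. We obtain an action of $\Gamma$, and thus an $H_1$-valued cocycle $\sigma$.

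Suppose a strict $H_1$-valued cocycle $\tau$ represents $\sigma$. Let $v_y$ be the $V$-component of $\tau_a(y)$. For each $A\in\mathfrak A$, the function $y\mapsto v_y(A)$ is Borel and equals $1_A$ almost everywhere.

The $V$-component of $\tau_b(y)=\tau_t(y)^{-1}\tau_a(Ty)\tau_t(y)$ is $v_{Ty}$. Since $a$ and $b$ fix every point, the relations of $\Gamma$ give, for all $y\in Y$ and $(A,B)\in\mathcal E$,
$$v_y(A)v_y(B)=0,\qquad v_y(A)v_{Ty}(B)=v_{Ty}(A)v_y(B). \tag{4.1}$$
There are only countably many clopen sets $D\subset Y$. So there is an invariant conull Borel set $Y_0$ on which $v_y(D)=1_D(y)$ for all of them.

**Claim.** *For $y\in Y_0$, the map $v_y$ is a Boolean homomorphism, and $v_{Ty}(TA)=v_y(A)$ for all $A\in\mathfrak A$.*

Two disjoint elements lying in one residue class $R$ modulo $4$ form a pair in $\mathcal E$. Suppose $y\notin R$ and $A\le R$. Then $v_y(A)$ and $v_y(R\setminus A)$ have sum $0$ and product $0$, so both vanish. Thus $v_y$ is concentrated on the class $R_y$ containing $y$. By (4.1), two disjoint elements cannot both have value $1$. Since $v_y(1)=1$, the map $v_y$ is a Boolean homomorphism.

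Now suppose $v_y(A)=1$. We show that $v_{Ty}(TA)=1$, and we may assume $A\le R_y$. Put $B=T(R_y\setminus A)$. Then $(A,B)\in\mathcal E$ and $v_y(B)=0$. By (4.1), $v_{Ty}(B)=0$, so $v_{Ty}(TA)=v_{Ty}(TR_y)=1$. Applying this also to complements proves the claim.

*A cube inside $Y_0$.* Let $g_m$ flip the $m$th binary digit. For every Borel set $Q$, we have $\mu(Q\triangle g_mQ)\to0$ as $m\to\infty$. Choose a compact $Q_0\subset Y_0$ of measure greater than $\frac12$. Put $m_0=0$, and choose successively $m_k>m_{k-1}+k$ so that
$$Q_k=Q_{k-1}\cap g_{m_k}Q_{k-1}$$
has measure greater than $\frac12$.

Pick $x\in\bigcap_kQ_k$. Let $C\cong\{0,1\}^{\mathbb N}$ be the set of points that agree with $x$ outside the digits $m_1,m_2,\dots$. Its points that differ from $x$ in finitely many digits lie in $Q_0$. Since $Q_0$ is closed, $C\subset Q_0\subset Y_0$.

*The contradiction.* For $k\ge1$, consider the clopen set
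$$D_k=\{y:\ y_i=x_i\text{ for }m_{k-1}<i<m_k,\ \ y_{m_k}=0\}.$$
Since $\mu(D_k)\le2^{-k}$, almost every point lies in finitely many $D_k$. Let $A$ be the class of the set of points lying in an odd number of them.

On $D_k$, the map $g_{m_k}$ equals $T^{n_k}$, where $n_k=2^{m_k}$. It moves a point out of $D_k$ and does not affect membership in any other $D_l$. Hence $D_k\le A\triangle T^{-n_k}A$ in $\mathfrak A$.

If $y\in C$ and $y_{m_k}=0$, then $v_y(D_k)=1$, and the claim gives
$$v_y(A)\ne v_y(T^{-n_k}A)=v_{g_{m_k}y}(A).$$
So the Borel function $(-1)^{v_y(A)}$ on $C$ changes sign under every coordinate flip. For the product measure on $C$, it is therefore orthogonal to every function of finitely many coordinates. This is impossible, since it has modulus $1$.

So $\sigma$ is not realizable, and Lemma 4.1 proves C(2). ∎

### 4.4 Proof of C(3)

Let
$$X=(\mathbb R\times\mathbb Z/4)/\langle(1,2)\rangle,\qquad Y=\mathbb R/\mathbb Z,\qquad\pi(s,k)=s\bmod1 .$$
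Then $K=\mathbb Z/4$ is the kernel of $\pi$. Each $x\in X$ has a unique representative $(s,k)$ with $0\le s<1$, and we put $\theta(x)=k$. Give $X$ the Haar measure of its identity component $X_0\cong\mathbb R/2\mathbb Z$. With this measure, $X$ is a two-point extension of $Y$.

Let $F$ and $F_0$ be the images in $X$ of $\mathbb Q\times\mathbb Z/4$ and $\mathbb Q\times\{0\}$. Let $\Gamma$ be the abelian group of functions $\phi\colon X/F\to F$ that equal a constant in $F_0$ outside a finite set. It acts on $X$ by
$$\phi\cdot x=x+\phi(x+F).$$
Off a countable set, each $\phi$ is a translation by an element of $F_0$. So the action is by Borel measure-preserving maps. It is ergodic because $F_0$ is dense in $X_0$.

The action commutes with translation by $K\subset F$. It therefore descends to $Y$, and
$$\rho_\phi(\pi x)=\theta(\phi\cdot x)-\theta(x)$$
defines a strict Borel cocycle. Thus $X$ is an ergodic concrete $K$-extension of $Y$.

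Let $\zeta\in\Gamma$ be the constant function with value $(1,0)=(0,2)$. It acts nontrivially on the measure algebra of $X$. Given $y\in Y$, define $\phi_y\in\Gamma$ to be $(0,1)$ on the $F$-coset containing $\pi^{-1}(y)$, and $(\frac12,0)$ on all other cosets. Then $\phi_y$ fixes $y$, and $2\phi_y=\zeta$.

A concrete skew product isomorphic to $X$ must have two-point fibres. In it, $\phi_y$ permutes the fibre over $y$, so $\zeta=2\phi_y$ fixes that fibre pointwise. Since $y$ is arbitrary, $\zeta$ acts trivially, a contradiction. This argument does not use Borel measurability of the new cocycle, so it also applies when $Y$ is completed. ∎

### 4.5 Proof of Corollary D

Under (a) and (c), the concrete theorem follows from Theorem A(i), the realizability of metrizable cocycles in §3.1, and Lemma 3.2. By C(1), hypotheses (a) and (b) do not suffice. By C(3), hypotheses (b) and (c) do not suffice. Over complete spaces, (a) suffices by B(1), and it cannot be omitted by C(3). ∎

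## References

[AW] J. Aaronson, B. Weiss, *Remarks on the tightness of cocycles*, Colloq. Math. 84/85 (2000), 363–376.

[Au] T. Austin, *Extensions of probability-preserving systems by measurably-varying homogeneous spaces and applications*, Fund. Math. 210 (2010), 133–206.

[CFW] A. Connes, J. Feldman, B. Weiss, *An amenable equivalence relation is generated by a single transformation*, Ergodic Theory Dynam. Systems 1 (1981), 431–450.

[EJK] N. Edeko, A. Jamneshan, H. Kreidler, *A Peter–Weyl theorem for compact group bundles and the geometric representation of relatively ergodic compact extensions*, arXiv:2302.13630.

[El] R. Ellis, *Topological dynamics and ergodic theory*, Ergodic Theory Dynam. Systems 7 (1987), 25–47.

[Fr] D. H. Fremlin, *Measure Theory*, Vols. 3 and 4, Torres Fremlin.

[Gla] E. Glasner, *Ergodic Theory via Joinings*, Amer. Math. Soc., 2003.

[Gle] A. M. Gleason, *Projective topological spaces*, Illinois J. Math. 2 (1958), 482–489.

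[IT] A. Ionescu Tulcea, *On the lifting property (V)*, Ann. Math. Statist. 36 (1965), 819–828.

[JT] A. Jamneshan, T. Tao, *An uncountable Mackey–Zimmer theorem*, arXiv:2010.00574.

[JT2] A. Jamneshan, T. Tao, *An uncountable Moore–Schmidt theorem*, Ergodic Theory Dynam. Systems 43 (2023); arXiv:1911.12033.

[Ma] G. W. Mackey, *Ergodic theory and virtual groups*, Math. Ann. 166 (1966), 187–207.

[Mo] N. Monod, *Equivariant measurable liftings*, arXiv:1312.1495.

[Po] S. Popa, *Some computations of 1-cohomology groups and construction of non-orbit-equivalent actions*, J. Inst. Math. Jussieu 5 (2006), 309–332.

[PS] S. Popa, R. Sasyk, *On the cohomology of Bernoulli actions*, Ergodic Theory Dynam. Systems 27 (2007), 241–251. Numbering as in arXiv:math/0310211.

[Sp] E. Specker, *Additive Gruppen von Folgen ganzer Zahlen*, Portugaliae Math. 9 (1950), 131–140.

[Z1] R. J. Zimmer, *Extensions of ergodic group actions*, Illinois J. Math. 20 (1976), 373–409.

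[Z2] R. J. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
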